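\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\newcommand{\tr}{\mathrel|\joinrel\equiv}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\fff}{\mathsf{f}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\bb}{\mathsf{b}}

\title{Many-Valued Connectives without Truth Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
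\noindent Which many-valued consequence relations can be equipped with a conditional obeying Gentzen's rules? Chemla and Egr\'e characterized the finite-valued intersective mixed relations that can, assuming that the language names every truth value, and they left open what happens otherwise. We remove both this assumption and the finiteness of the set of values. A relation has a conditional in some language exactly when it is non-reflexive or has a Boolean \emph{skeleton}, a simple configuration of its sets of designated values. We also give necessary and sufficient conditions for every other set of Gentzen-regular connectives. It follows that consequence relations fall into exactly 19 classes according to the sets of connectives they admit, and that eight truth values are necessary and sufficient to represent all classes. Of the 167 four-valued relations, 147 admit a conditional, against 18 when constants are required. Finally, the existence of a conditional is decidable in polynomial time with constants, but is NP-complete without them, and we determine the complexity for every finite set of rules.
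\end{abstract}

\noindent{\small\textbf{Keywords:} mixed consequence; many-valued logic; conditionals; Gentzen-regular connectives; expressiveness; clones; NP-completeness}

\section{Introduction: conditionals without names for the truth values}

In classical logic, the conditional is tied to consequence by two invertible rules:
\[
\Gamma\vdash A\to B,\Delta \ \text{ iff }\ \Gamma,A\vdash B,\Delta;
\qquad
\Gamma,A\to B\vdash\Delta \ \text{ iff }\ (\Gamma\vdash A,\Delta \text{ and } \Gamma,B\vdash\Delta).
\]
With more than two truth values, there may be no truth table that satisfies them. In three-valued logic, such a table exists when consequence is preservation of the value $1$ (the relation $ss$), and when it is preservation of non-zero values ($tt$). None exists when consequence requires both ($ss\cap tt$).

\citet{CE} call a connective obeying these rules a \emph{G-conditional}, and they study its existence over the class of \emph{intersective mixed} consequence relations. Their main result (Theorem~7.9) gives four conditions on the sets of designated values that are jointly necessary and sufficient. It concerns finitely many truth values, and it assumes \emph{constant expressiveness}: each value is the constant value of some formula. That assumption is what allows rules about formulae to be read as conditions on single truth values. The usual languages of many-valued logic do not meet it. Chemla and Egr\'e dispense with it for three-valued relations and for order-theoretic relations (Theorems~4.3, 4.4 and~6.7), and they list the general case as an open problem. They also ask which sets of connectives can be exactly those admitted by a relation, and how many truth values this takes.

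The closest later work that we know is that of \citet{DSCE}. They determine all three-valued tables for negation, conjunction and disjunction that yield classical logic in a language without constants. For strict-tolerant consequence ($st$, see \citealp{CERvR}), they find two kinds of tables. In \emph{collapsible} tables, the third value imitates a classical value. In \emph{monotonic} tables, it stands for a lack of information, as in the Weak Kleene tables considered by \citet{SF}.

We take up three questions, for any number of truth values and with no assumption of expressiveness. (i)~Which relations admit a G-conditional? (ii)~Which admit a given set of Gentzen-regular connectives, and which combinations occur? (iii)~How hard is it to tell?

Our answer to (i) is Theorem~\ref{th:main}. A non-reflexive relation always admits a G-conditional. A reflexive relation admits one exactly when there are $m\geq 0$ sets $\D_1,\dots,\D_m$ of designated values, and a set $\Sigma$ meeting each of the $2^m$ cells they determine, such that each mixed relation $(\D_p,\D_c)$ in the intersection satisfies
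\[
\D_p\subseteq\D_i\subseteq\D_c \text{ for some } i,\qquad\text{or}\qquad \Sigma\subseteq\D_c\setminus\D_p .
\]
The two alternatives generalize the collapsible tables and the Weak Kleene tables respectively. This condition cannot be reached by treating negation and disjunction one at a time, as is done with constants: we will meet a six-valued relation that admits each of them and no conditional.

For (ii), Theorems~\ref{th:nonclassical} and~\ref{th:classical} give a criterion for every set of rules, which holds even for infinite intersections. There turn out to be exactly 19 possible repertoires of connectives (Theorem~\ref{th:nineteen}), whereas with constants there are infinitely many. For (iii), we obtain a dichotomy between polynomial time and NP-completeness (Theorem~\ref{th:dichotomy}). The conditional is on the hard side. So, unless $\mathrm{P}=\mathrm{NP}$, the search for the sets $\D_i$ cannot be replaced by any polynomial-time test, although such a test exists when the language has constants.

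Section~\ref{sec:cons} fixes the framework. Section~\ref{sec:reg} characterizes regularity in an arbitrary language, with the constant expressive case as a corollary. Section~\ref{sec:general} treats arbitrary sets of rules, and Section~\ref{sec:cond} treats conditionals. Section~\ref{sec:rep} lists the repertoires, and Section~\ref{sec:compl} is about complexity.

\section{Consequence relations}\label{sec:cons}

We use the framework of \citet{CE}, whose results we cite by their numbers in the arXiv version.

\subsection{Languages and intersective mixed relations}

Let $\V$ be a set of truth values, finite or infinite, with two distinct elements $0$ and $1$. The other values are \emph{indeterminates}. A \emph{language} has denumerably many atoms and a set of connectives, each interpreted by a fixed truth-function on $\V$. We use the same symbol for a connective and its truth-function. Every assignment of values to the atoms extends to a \emph{valuation} of all formulae.

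\begin{definition}[Intersective mixed relations]
A \emph{set of designated values} is a subset of $\V$ that contains $1$ and omits $0$. A non-empty family $(\D_p^k,\D_c^k)_{k\in K}$ of pairs of such sets \emph{represents} the relation $\tr$ between subsets of $\V$ given by
\[
\gamma\tr\delta \quad\text{iff}\quad \text{for all } k\in K,\ \gamma\subseteq\D_p^k \text{ implies } \delta\cap\D_c^k\neq\emptyset .
\]
We call $\tr$ an \emph{intersective mixed relation}, or just a \emph{relation}, and we call the pairs its \emph{members}. For sets of formulae, $\Gamma\vdash\Delta$ means that $v(\Gamma)\tr v(\Delta)$ for every valuation $v$.
\end{definition}

In the definition of Chemla and Egr\'e, $K$ is finite. We will say when we need this. When $\V$ is finite, we always take $K$ finite. Representations need not be minimal.

\subsection{Statuses and positions}

Each member sorts the truth values into four kinds. We record these by the four values of \citet{Belnap}, as is common in work on mixed consequence (see \citealp{BMW,CEsuszko,FR}).

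\begin{definition}[Status]
Let $\four$ be the set of subsets of $\{\ttt,\fff\}$, ordered by inclusion. We write $1=\{\ttt\}$, $0=\{\fff\}$, $\nn=\emptyset$ and $\bb=\{\ttt,\fff\}$. The \emph{status} $h_k(x)\in\four$ of a value $x$ in the member $k$ is defined by
\[
\ttt\in h_k(x) \text{ iff } x\in\D_p^k,\qquad \fff\in h_k(x) \text{ iff } x\notin\D_c^k .
\]
\end{definition}

The values $0$ and $1$ have statuses $0$ and $1$ in every member, which justifies the notation. The relation is \emph{reflexive} if $x\tr x$ for all $x$, that is, if the status $\bb$ never occurs. A value $x$ is \emph{neutral} if $x\tr\emptyset$ and $\emptyset\tr x$, that is, if it has status $\nn$ in every member. The third value of $st$ is an example.

A \emph{position} is a map $w$ from formulae to $\four$. Positions are ordered by pointwise inclusion. We say that $w$ \emph{refutes} the argument $(\Gamma,\Delta)$ if $\ttt\in w(A)$ for all $A\in\Gamma$ and $\fff\in w(B)$ for all $B\in\Delta$. Positions of the form $h_k\circ v$, with $v$ a valuation, are called \emph{realized}. Thus $\Gamma\nvdash\Delta$ iff some realized position refutes $(\Gamma,\Delta)$.

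\section{Regular connectives}\label{sec:reg}

\subsection{Regularity: rules and their admission}

\begin{definition}[Rules]
An $n$-ary \emph{rule} $R$ consists of two sets $\mathcal{B}^p,\mathcal{B}^c$ of pairs of subsets of $\{1,\dots,n\}$. A connective $C$ \emph{satisfies} $R$ if for all $\Gamma,\Delta,A_1,\dots,A_n$:
\begin{align*}
\Gamma,C(\vec A)\vdash\Delta &\quad\text{iff}\quad \Gamma,\{A_i:i\in B_p\}\vdash\{A_i:i\in B_c\},\Delta \ \text{ for all }(B_p,B_c)\in\mathcal{B}^p,\\
\Gamma\vdash C(\vec A),\Delta &\quad\text{iff}\quad \Gamma,\{A_i:i\in B_p\}\vdash\{A_i:i\in B_c\},\Delta \ \text{ for all }(B_p,B_c)\in\mathcal{B}^c.
\end{align*}
A connective that satisfies a rule is \emph{Gentzen-regular}. G-conditionals, G-negations, G-conjunctions and G-disjunctions are the connectives that satisfy the usual invertible rules of the classical sequent calculus.
\end{definition}

\begin{definition}[Admission]
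A relation \emph{admits} a set $\R$ of rules if there is a language in which every rule of $\R$ is satisfied by a connective. It admits $\R$ \emph{with constants} if this language can be chosen constant expressive.
\end{definition}

A rule $R$ determines a monotone function $\four^n\to\four$, which we also write $R$. We put $\ttt\in R(\vec a)$ iff for some $(B_p,B_c)\in\mathcal{B}^p$ we have $\ttt\in a_i$ for all $i\in B_p$ and $\fff\in a_i$ for all $i\in B_c$. The clause for $\fff\in R(\vec a)$ is the same, with $\mathcal{B}^c$ in place of $\mathcal{B}^p$. Once $R$ is assigned to a connective $C$, we say that a position $w$ \emph{obeys} $R$ if
\[
w(C(A_1,\dots,A_n))=R(w(A_1),\dots,w(A_n))\quad\text{for all }A_1,\dots,A_n .
\]
By construction, such a position refutes the left-hand side of either half of the rule iff it refutes one of the arguments on the right-hand side.

\begin{lemma}\label{lem:dom}
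If every realized position lies below a realized position that obeys $R$, then $C$ satisfies $R$.
\end{lemma}

\begin{proof}
Under the hypothesis, an argument is invalid iff it is refuted by a realized position obeying $R$. By the preceding remark, the left-hand side of either half of the rule is then invalid iff some argument on its right-hand side is.
\end{proof}

\subsection{Regularity in an arbitrary language}

With finitely many values, the lemma has a converse, which can be put in finite form. The use of maximal positions in the proof is the familiar Lindenbaum argument (see \citealp{Scott}).

\begin{theorem}\label{th:anylanguage}
Let $\V$ be finite, and let $C$ be a connective of any language. Then $C$ satisfies $R$ iff for every $k\in K$ there are $j\in K$ and $S\subseteq\V\times\V$ such that:
\begin{enumerate}
\item $S$ has domain $\V$ and is closed under all truth-functions of the language, applied coordinatewise;
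\item $h_k(x)\subseteq h_j(y)$ whenever $(x,y)\in S$;
\item $h_j(C(y_1,\dots,y_n))=R(h_j(y_1),\dots,h_j(y_n))$ for all $y_1,\dots,y_n$ in the range of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the condition. Given $k$ and $v$, choose $v'$ with $(v(p),v'(p))\in S$ for every atom $p$. By (1), $(v(A),v'(A))\in S$ for all $A$. So $h_j\circ v'$ lies above $h_k\circ v$ by (2), and it obeys $R$ by (3). Lemma~\ref{lem:dom} applies.

Conversely, assume that $C$ satisfies $R$. The realized positions form a compact set in the product topology, being a continuous image of $K\times\V^{\mathbb{N}}$. Hence every chain of them has a realized upper bound, and each of them lies below a maximal one. Let $w$ be maximal, and put $\Gamma_w=\{A:\ttt\in w(A)\}$ and $\Delta_w=\{A:\fff\in w(A)\}$. No other realized position refutes $(\Gamma_w,\Delta_w)$. So, for all $\Gamma$ and $\Delta$, we have $\Gamma_w,\Gamma\nvdash\Delta,\Delta_w$ iff $w$ refutes $(\Gamma,\Delta)$. The instances of the rule in the context $(\Gamma_w,\Delta_w)$ therefore say that $w$ obeys $R$.

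Now fix $k$. Take a valuation $v$ that maps the atoms onto $\V$, and a maximal position $h_j\circ v'$ above $h_k\circ v$. The set $S$ of all pairs $(v(A),v'(A))$ satisfies (1)--(3).
\end{proof}

Call a representation \emph{irredundant} if no $h_k$ is pointwise included in another $h_j$. A member that is so included can be deleted without changing the relation. In the presence of constants we recover Theorem~3.11 of Chemla and Egr\'e, from which their characterization is derived.

\begin{corollary}[Chemla and Egr\'e]\label{cor:constants}
Let $\V$ be finite and the representation irredundant. The relation admits $\R$ with constants iff for every $R\in\R$ and all $x_1,\dots,x_n$ there is $z$ such that $h_k(z)=R(h_k(x_1),\dots,h_k(x_n))$ for all $k$.
\end{corollary}

\begin{proof}
With constants, (1) forces $S$ to contain the identity relation on $\V$. Then (2) forces $j=k$, and (3) gives the condition. For the converse, put $C(\vec x)=z$, and take $j=k$ and $S$ the identity relation.
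\end{proof}

\subsection{Regularity in bare languages}

A connective still satisfies its rule when other connectives are removed from the language. To decide whether $\R$ is admitted, it is therefore enough to consider \emph{bare} languages, which have one connective for each rule of $\R$ and no others. In a bare language, each assignment of statuses to the atoms extends uniquely to a position obeying all the rules. We call this position \emph{canonical} if the statuses of the atoms lie in the set
\[
T=\{0,1\}\ \text{ if $\tr$ is reflexive},\qquad T=\{\bb\}\ \text{ otherwise}.
\]
The next lemma rests on the usual reduction to atomic arguments, which \citet[Section~4.1]{DSCE} use for the classical connectives.

\begin{lemma}\label{lem:bare}
Suppose that the connectives of a bare language satisfy their rules. Then a finite argument is invalid iff a canonical position refutes it.
\end{lemma}

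\begin{proof}
Give atoms the weight $0$, and give $C(A_1,\dots,A_n)$ the weight $1$ plus twice the sum of the weights of the $A_i$. We use induction on the total weight of the argument.

Suppose that all its formulae are atoms. If $\tr$ is reflexive, both conditions say that no atom is both a premise and a conclusion. If $\tr$ is not reflexive, both conditions hold, since all atoms can be given a value that has status $\bb$ in some member.

Otherwise, apply the relevant half of a rule to a compound formula of the argument. This gives a set of arguments of smaller weight. The original argument is invalid iff one of them is, and it is refuted by a canonical position iff one of them is.
\end{proof}

\section{General results for arbitrary sets of rules}\label{sec:general}

In this section $\V$, $K$ and $\R$ may all be infinite. Let $W$ be the least subset of $\four$ that includes $T$ and is closed under the functions $R\in\R$. It is the set of statuses taken by canonical positions, and it depends on the relation only through its being reflexive or not.

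\subsection{The non-classical cases}

We first settle all cases in which $W\neq\{0,1\}$. The last construction in the proof is the Weak Kleene construction (compare \citealp{SF}).

\begin{theorem}\label{th:nonclassical}\leavevmode
\begin{enumerate}
\item A non-reflexive relation admits $\R$ iff $\nn\notin W$ or there is a neutral value.
\item If $\bb\in W$, a reflexive relation does not admit $\R$.
\item If $W=\{0,1,\nn\}$, a reflexive relation admits $\R$ iff there is a neutral value.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Take a bare language whose connectives satisfy $\R$, and apply Lemma~\ref{lem:bare}. In case (1) there is a single canonical position $w_\bb$. If $w_\bb(A)=\nn$, then $A\vdash\emptyset$ and $\emptyset\vdash A$, so any value of $A$ is neutral. In case (2), a canonical position gives some formula $A$ the status $\bb$. Then $A\nvdash A$, against reflexivity. In case (3), some formula $A$ in two atoms $p,q$ has canonical status $\nn$ when $p$ has status $1$ and $q$ has status $0$. Then $p,A\vdash q$ and $p\vdash A,q$. So $v(A)$ is neutral when $v(p)=1$ and $v(q)=0$.

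\emph{Sufficiency in (1).} Choose $j$ and $\beta$ with $h_j(\beta)=\bb$. Define $\iota:W\to\V$ by sending $\bb$ to $\beta$, $0$ to $0$, $1$ to $1$, and $\nn$ to a neutral value, as far as these statuses belong to $W$. Then $h_j\circ\iota$ is the identity. Let $\pi:\V\to W$ be the inverse of $\iota$ on $\iota(W)$, and let it be $\bb$ elsewhere. Note that $h_k(x)\subseteq\pi(x)$ for all $k$ and $x$. For each rule, put
\[
C(x_1,\dots,x_n)=\iota\bigl(R(\pi(x_1),\dots,\pi(x_n))\bigr).
\]
For every valuation $v$, the position $\pi\circ v$ obeys the rules. By monotonicity, $h_k\circ v\subseteq\pi\circ v\subseteq w_\bb$. The valuation that sends all atoms to $\beta$ is $\iota\circ w_\bb$, so $w_\bb$ is realized. Lemma~\ref{lem:dom} applies.

\emph{Sufficiency in (3).} Identify $\nn$ with a neutral value, so that $W\subseteq\V$ and every $h_k$ is the identity on $W$. Put $C(\vec x)=R(\vec x)$ if all the $x_i$ are in $W$, and $C(\vec x)=\nn$ otherwise. In both cases $h_k(C(\vec x))\subseteq R(h_k(x_1),\dots,h_k(x_n))$. Given $k$ and $v$, use reflexivity to choose $v'(p)\in\{0,1\}$ with $h_k(v(p))\subseteq v'(p)$ for every atom $p$. The valuation $v'$ takes all its values in $W$, so $h_k\circ v'$ obeys the rules. By induction on formulae and monotonicity, it lies above $h_k\circ v$. Lemma~\ref{lem:dom} applies again.
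\end{proof}

\subsection{Classical connectives}

It remains to treat reflexive relations when $W=\{0,1\}$. Each rule $R\in\R$ then restricts to a Boolean function $f_R$, and the canonical positions are the classical valuations. The rules for negation, conjunction, disjunction and the conditional restrict to the functions one expects.

\begin{definition}[Refinement, support]
A \emph{refinement} of a reflexive representation assigns to each $k\in K$ and $x\in\V$ a non-empty set $Z_k(x)\subseteq\{0,1\}$, with $Z_k(x)=\{h_k(x)\}$ whenever $h_k(x)\neq\nn$. It \emph{supports} an $n$-ary Boolean function $f$ if for all $x_1,\dots,x_n\in\V$ there is $z\in\V$ such that
\begin{equation}\label{eq:support}
f\bigl(Z_k(x_1)\times\dots\times Z_k(x_n)\bigr)\subseteq Z_k(z)\qquad\text{for all }k\in K .
\end{equation}
\end{definition}

One may read $Z_k(x)$ as the set of classical values for which $x$ can stand in the member $k$. The one-directional form of \eqref{eq:support} is akin to that of Sch\"utte valuations (see \citealp{Girard}).

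\begin{theorem}\label{th:classical}
Let $\tr$ be reflexive and let $W=\{0,1\}$. Then $\tr$ admits $\R$ iff a single refinement supports all the functions $f_R$, $R\in\R$. In that case the truth-functions can be chosen so that $\vdash$ is classical consequence in the bare language.
\end{theorem}

\begin{proof}
Suppose that the connectives of a bare language satisfy $\R$. Consider the terms built with them from variables $p_x$, one for each $x\in\V$. Let $|A|$ be the value of the term $A$ when each $p_x$ has the value $x$. Fix $k$, and put
\[
\Gamma_k=\{A:h_k(|A|)=1\},\qquad \Delta_k=\{A:h_k(|A|)=0\}.
\]
Any finite part of $(\Gamma_k,\Delta_k)$ becomes an invalid argument when its variables are renamed as distinct atoms. By Lemma~\ref{lem:bare}, it has a classical countermodel. By classical compactness, some classical valuation $w_k$ of the terms makes all of $\Gamma_k$ true and all of $\Delta_k$ false. Put
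\[
Z_k(x)=\{w_k(A):|A|=x\}.
\]
This set contains $w_k(p_x)$, and the choice of $w_k$ makes $Z$ a refinement. Let $C$ be the connective for $R$. If $|A_i|=x_i$ for each $i$, then $|C(\vec A)|=C(\vec x)$ and $w_k(C(\vec A))=f_R(w_k(A_1),\dots,w_k(A_n))$. So \eqref{eq:support} holds with $z=C(\vec x)$.

Conversely, let $Z$ support the $f_R$. Define $C(\vec x)$ to be a value $z$ as in \eqref{eq:support}. When all the $x_i$ are in $\{0,1\}$, choose $z=f_R(\vec x)$. This is allowed because $Z_k(0)=\{0\}$ and $Z_k(1)=\{1\}$. Given $k$ and $v$, choose $v'(p)\in Z_k(v(p))$ for each atom $p$. Then $v'$ is a classical valuation, and \eqref{eq:support} gives $v'(A)\in Z_k(v(A))$ for all $A$, by induction. Hence $h_k\circ v\subseteq v'=h_k\circ v'$. By Lemma~\ref{lem:dom} the rules are satisfied. We have also shown that an argument is invalid iff a classical valuation refutes it.
\end{proof}

Only the functions $f_R$ matter, and every Boolean function is an $f_R$ (\citealp[Theorem~3.17]{CE}). So we may speak of a reflexive relation admitting a set $F$ of Boolean functions. Write $[F]$ for the clone generated by $F$ and the two constants. By the classification of \citet{Post}, exactly seven Boolean clones contain both constants. With $\oplus$ for exclusive disjunction, they are ordered as follows, with no inclusions beyond those implied:
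\[
[\emptyset]\subset[\neg]\subset[\oplus]\subset[\to],\qquad
[\emptyset]\subset[\wedge]\subset[\wedge,\vee]\subset[\to],\qquad
[\emptyset]\subset[\vee]\subset[\wedge,\vee].
\]
The clone $[\to]$ consists of all Boolean functions.

\begin{corollary}\label{cor:clone}
A refinement that supports $F$ supports $[F]$. Hence a reflexive relation admits $F$ iff it admits $[F]$.
\end{corollary}

\begin{proof}
Constants are supported by taking $z=0$ or $z=1$, and projections by taking $z=x_i$. Suppose that $z_1,\dots,z_r$ witness \eqref{eq:support} for $g_1,\dots,g_r$ at $\vec x$, and that $z$ witnesses it for $f$ at $(z_1,\dots,z_r)$. Then $z$ witnesses it for $f(g_1,\dots,g_r)$ at $\vec x$.
\end{proof}

The following special case will serve in our constructions. Identify $\Pow(M)$ with $\{0,1\}^M$. Given $\varphi:\V\to\Pow(M)$, say that $i\in M$ \emph{covers} the member $k$ if $h_k(x)\subseteq\varphi(x)_i$ for all $x$. This means that $i\in\varphi(x)$ when $x$ has status $1$, and $i\notin\varphi(x)$ when $x$ has status $0$.

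\begin{corollary}\label{cor:cover}
If every member of a reflexive relation is covered, and $\varphi(\V)$ is closed under $F$ applied coordinatewise, then the relation admits $F$.
\end{corollary}

\begin{proof}
Choose $i(k)$ covering $k$, and put $Z_k(x)=\{\varphi(x)_{i(k)}\}$.
\end{proof}

\subsection{Intersections of pure relations}

A member is \emph{pure} if $\D_p^k=\D_c^k$. The order-theoretic relations of Chemla and Egr\'e are intersections of pure members. For all such intersections, expressiveness makes no difference.

\begin{corollary}\label{cor:pure}
An intersection of pure relations admits a set of rules iff it admits it with constants.
\end{corollary}

\begin{proof}
The relation is reflexive and has no neutral value. If it admits $\R$, then $W=\{0,1\}$ by Theorem~\ref{th:nonclassical}. The only refinement is $Z_k(x)=\{h_k(x)\}$. So Theorem~\ref{th:classical} gives truth-functions with $h_k(C(\vec x))=R(h_k(x_1),\dots,h_k(x_n))$ for all $k$. In any language containing them, all realized positions obey the rules, and Lemma~\ref{lem:dom} applies.
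\end{proof}

\section{Algebraic characterization of the relations with a G-conditional}\label{sec:cond}

We now turn the criterion of Theorem~\ref{th:classical} into an explicit condition on sets of designated values. In this section $K$ is finite, as in the original definition of intersective mixed relations, and $\V$ is arbitrary.

\subsection{Exclusive disjunction}

The key point is that $x\oplus y\oplus y$ is classically equivalent to $x$, but is undetermined wherever $y$ is. So one can erase all information in the members where some value is undetermined, and lose none in the others.

\begin{lemma}\label{lem:split}
Let $\tr$ be reflexive, and let $\oplus\in[F]$. Then $\tr$ admits $F$ iff there are a possibly empty set $J\subseteq K$ and a map $\varphi:\V\to\{0,1\}^J$ such that:
\begin{enumerate}
\item $h_k(x)\subseteq\varphi(x)_k$ for all $k\in J$ and $x\in\V$;
\item $\varphi(\V)$ is closed under $F$;
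\item $\varphi(\Sigma_J)=\varphi(\V)$, where $\Sigma_J$ is the set of values that have status $\nn$ in every member outside $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $J$ and $\varphi$, put $Z_k(x)=\{\varphi(x)_k\}$ for $k\in J$. For $k\notin J$, put $Z_k(x)=\{0,1\}$ if $h_k(x)=\nn$, and $Z_k(x)=\{h_k(x)\}$ otherwise. This is a refinement. For $f\in F$ and any $\vec x$, conditions (2) and (3) give $z\in\Sigma_J$ with $\varphi(z)=f(\varphi(x_1),\dots,\varphi(x_n))$. This $z$ satisfies \eqref{eq:support}.

Conversely, let $Z$ support $F$. Let $J$ be the set of those $k$ for which every $Z_k(x)$ is a singleton, and let $\varphi(x)_k$ be the element of that singleton. Then (1) holds, and (2) follows from \eqref{eq:support}. List $K\setminus J$ as $k_1,\dots,k_r$, and choose values $a_i$ with $Z_{k_i}(a_i)=\{0,1\}$. By Corollary~\ref{cor:clone}, $Z$ supports the sum modulo $2$ of $2r+1$ variables. Given $x$, let $z$ witness \eqref{eq:support} for this function at
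\[
(x,a_1,a_1,\dots,a_r,a_r).
\]
For $k\in J$ the repeated terms cancel, so $\varphi(z)=\varphi(x)$. For $k=k_i$, one factor of the product in \eqref{eq:support} is $\{0,1\}$, so the sum takes both values on that product. Hence $Z_k(z)=\{0,1\}$, and $h_k(z)=\nn$. Thus $z\in\Sigma_J$, which proves (3).
\end{proof}

\subsection{Conditionals}

\begin{definition}[Skeleton]
A \emph{skeleton} for a representation consists of $m\geq0$ sets of designated values $\D_1,\dots,\D_m$ and a set $\Sigma\subseteq\V$ such that:
\begin{description}
\item[S1:] for every $I\subseteq\{1,\dots,m\}$, there is $x\in\Sigma$ with $\{i:x\in\D_i\}=I$;
\item[S2:] for every $k\in K$, either $\D_p^k\subseteq\D_i\subseteq\D_c^k$ for some $i$, or $\Sigma\subseteq\D_c^k\setminus\D_p^k$.
\end{description}
\end{definition}

The sets $\D_i$ need not occur in the representation. For $m=0$, S1 says that $\Sigma$ is non-empty, and S2 says that its elements are neutral.

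\begin{theorem}\label{th:main}
Let $\tr$ be an intersective mixed relation over any set of truth values, given by any finite representation. Then $\tr$ admits a G-conditional iff it is non-reflexive or the representation has a skeleton.
\end{theorem}

\begin{proof}
The rule for the conditional sends $(\bb,\bb)$ to $\bb$. So for a non-reflexive relation $W=\{\bb\}$, and Theorem~\ref{th:nonclassical} gives a G-conditional. Assume now that $\tr$ is reflexive. We use Lemma~\ref{lem:split} with $F=\{\to\}$.

Suppose that $J$ and $\varphi$ are as in that lemma. The set $\varphi(\V)$ contains the constant vectors $\varphi(0)$ and $\varphi(1)$ and is closed under $\to$. So it is a Boolean subalgebra of $\Pow(J)$. Its atoms partition $J$ into blocks $J_1,\dots,J_m$, with $m=0$ if $J$ is empty. Put $\D_i=\{x:J_i\subseteq\varphi(x)\}$ and $\Sigma=\Sigma_J$. By (3), each union of blocks is $\varphi(x)$ for some $x\in\Sigma$, which gives S1. By (1), a member $k\in J_i$ satisfies $\D_p^k\subseteq\D_i\subseteq\D_c^k$. A member outside $J$ satisfies $\Sigma\subseteq\D_c^k\setminus\D_p^k$. This gives S2.

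Conversely, take a skeleton. Let $J$ be the set of members that satisfy the first alternative of S2, and choose a suitable index $i(k)$ for each $k\in J$. Put $\varphi(x)_k=1$ iff $x\in\D_{i(k)}$. Then (1) holds, and $\Sigma\subseteq\Sigma_J$. By S1, both $\varphi(\Sigma)$ and $\varphi(\V)$ consist of exactly those vectors whose $k$th coordinate depends only on $i(k)$. This gives (2) and (3).
\end{proof}

In the reflexive case the proof gives a table. On $\{0,1\}$ the conditional is classical. For other inputs, $x\to y$ is an element of $\Sigma$ that belongs to $\D_i$ exactly when $x\notin\D_i$ or $y\in\D_i$. In the non-reflexive case the conditional comes cheaply, since no finite argument of the bare language is valid (Lemma~\ref{lem:bare}). The same happens with the Strong Kleene conditional and the three-valued non-reflexive relation $ts$.

The theorem also extends the existence part of the results of \citet{DSCE} from three values to any number.

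\begin{corollary}
There are tables for $\neg,\wedge,\vee$ under which $\vdash$ is exactly classical consequence iff $\tr$ is reflexive and has a skeleton.
\end{corollary}

\begin{proof}
If $\vdash$ is classical, then $p\vdash p$ and the three connectives satisfy their rules. Since $[\neg,\wedge,\vee]=[\to]$, both directions now follow from Theorem~\ref{th:classical}, Corollary~\ref{cor:clone} and Theorem~\ref{th:main}.
\end{proof}

\begin{example}
For $st$, the skeleton with $m=0$ gives the Weak Kleene conditional, and the skeletons with $m=1$ and $\Sigma=\{0,1\}$ give collapsible conditionals. With more values, the two alternatives of S2 may have to be combined. Start from the chain $0<a<b<c<1$, with four pure members given by its proper non-empty upsets. Add two values $\sigma_0,\sigma_1$ that have status $\nn$ in these members. Add a fifth, pure member with designated set $\D_1=\{1,\sigma_1\}$. Then $\D_1$ and $\Sigma=\{\sigma_0,\sigma_1\}$ form a skeleton. No skeleton uses only the second alternative, because no value is neutral. None uses only the first, because this would require $m\geq4$, and hence at least $16$ values.
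\end{example}

\subsection{Four-valued logics}

With three values, the same relations admit a G-conditional with and without constants. With four values there are 167 relations, and 18 of them admit a G-conditional with constants (\citealp[Section~4 and Theorem~5.1]{CE}).

\begin{theorem}
Exactly 147 of the 167 four-valued relations admit a G-conditional: the 120 non-reflexive ones, and 27 of the 47 reflexive ones.
\end{theorem}

\begin{proof}
Let $a,b$ be the indeterminates, and code the member $k$ by the pair $(h_k(a),h_k(b))$. Two representations give the same relation iff their codes generate the same downset of $\four^2$. So the reflexive relations correspond to the non-empty antichains of $\{0,1,\nn\}^2$. Without its least element $(\nn,\nn)$, this poset has an $8$-cycle as its comparability graph. An $8$-cycle has 47 independent sets. Letting the empty one stand for the antichain $\{(\nn,\nn)\}$, we find 47 reflexive relations.

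Suppose that neither $(0,0)$ nor $(1,1)$ is in the antichain. Then every member lies below $(1,0)$ or $(0,1)$, so $\D_1=\{1,a\}$, $\D_2=\{1,b\}$ and $\Sigma=\V$ form a skeleton. Removing $(0,0)$ and $(1,1)$ from the cycle leaves two paths on three vertices, so there are $5\cdot5=25$ such relations.

Suppose that $(1,1)$ is a member. In any skeleton, S2 forces some $\D_i$ to be $\{1,a,b\}$. Then S1 forces $m=1$ and $0\in\Sigma$. The second alternative of S2 is now impossible, so all members lie below $(1,1)$. This leaves one relation, and it does have a skeleton. The case of $(0,0)$ is symmetric.
\end{proof}

\section{The possible repertoires of connectives}\label{sec:rep}

The \emph{repertoire} of a relation is the collection of all sets of rules that it admits. Here $\V$ and $K$ are arbitrary again. We write $\langle x{:}\alpha,y{:}\beta\rangle$ for the member in which the distinct values $x,y$ have statuses $\alpha,\beta$, and all other indeterminates have status $\nn$.

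\subsection{Without constants}

\begin{theorem}\label{th:nineteen}
There are exactly 19 repertoires:
\begin{itemize}
\item two for non-reflexive relations, with and without a neutral value;
\item one for reflexive relations with a neutral value;
\item sixteen for reflexive relations without a neutral value, one for each non-empty downset of the seven clones that contain both constants.
\end{itemize}
Each is the repertoire of a relation with at most eight truth values, and eight cannot be lowered.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By Theorem~\ref{th:nonclassical}, the repertoire of a non-reflexive relation depends only on whether it has a neutral value. A reflexive relation with a neutral value $z$ admits all Boolean functions: take a refinement with $Z_k(z)=\{0,1\}$ for all $k$. So its repertoire is determined as well. For the remaining relations, Theorem~\ref{th:nonclassical} and Corollary~\ref{cor:clone} show that the repertoire is determined by the set of admitted clones, which is a non-empty downset. One downset contains all seven clones. Each of the others is obtained by choosing an initial segment of $[\neg]\subset[\oplus]$, in three ways, and a downset of $\{[\wedge],[\vee],[\wedge,\vee]\}$, in five ways. This makes sixteen.

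These cases are distinct. The $0$-ary rule with status $\bb$ is admitted iff the relation is non-reflexive, and the one with status $\nn$ is admitted iff there is a neutral value. The first three repertoires are realized by relations with one member and at most four values. The full downset is realized by the two-valued relation. We must realize the other fifteen.

\emph{Construction.} Take indeterminates $x_1,\dots,x_n$, with $n\in\{3,4,6\}$. Call the pairs $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{x_5,x_6\}$ \emph{matched}, when present. Consider the following twelve plus three relations.
\begin{itemize}
\item For $X\subseteq\{0,1\}$, the relation $\mathbf{A}(n,X)$ has the members $\langle x_i{:}1,x_j{:}0\rangle$ for all $i\neq j$, and $\langle x_1{:}\alpha,x_3{:}\alpha\rangle$ for $\alpha\in X$.
\item The relation $\mathbf{B}(n)$ has the members $\langle x_i{:}1,x_j{:}0\rangle$ for all $i>j$, and $\langle x_i{:}\alpha,x_j{:}\alpha\rangle$ for $\alpha\in\{0,1\}$ and all unmatched pairs of distinct indeterminates.
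\end{itemize}
In each of them, any two distinct truth values have opposite classical statuses in some member. In particular, no value is neutral. Moreover, if classical connectives satisfy their rules, then classically equivalent formulae entail each other by Lemma~\ref{lem:bare}, and so always take the same value. The truth-functions must therefore satisfy all classical identities.

\emph{Negation and exclusive disjunction.} A G-negation is an involution. It has no fixed point, because a fixed point would be neutral. So it requires $n+2$ to be even. A connective for $\oplus$ makes $\V$ an elementary abelian $2$-group, so it requires $n+2$ to be a power of $2$.

Conversely, let $M=\{0,1\}^2$, with coordinates $s,t$. Let $\varphi$ send $0$ and $1$ to the constant functions on $M$, and send the indeterminates, in order, to
\[
s,\quad \neg s,\quad t,\quad \neg t,\quad s\oplus t,\quad \neg(s\oplus t).
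\]
The functions of a matched pair take the pairs of values $(1,0)$ and $(0,1)$, and those of an unmatched pair take all four. So every member is covered. The image is closed under $\neg$ for $n=4$, and under $\oplus$ for $n=6$. By Corollary~\ref{cor:cover}, our relations admit neither $\neg$ nor $\oplus$ for $n=3$, only $\neg$ for $n=4$, and both for $n=6$.

\emph{Conjunction and disjunction in $\mathbf{A}(n,X)$.} Here $z\tr x_i$ holds only for $z=0$ and $z=x_i$. So a G-conjunction has $x_i\wedge x_j=0$ for $i\neq j$. Then $x_1,x_3\tr0$, which requires $1\notin X$. Conversely, if $1\notin X$, take $M=\{1,\dots,n\}$, $\varphi(0)=\emptyset$, $\varphi(1)=M$ and $\varphi(x_i)=\{i\}$. All members are covered, and the image is closed under intersection. So $\wedge$ is admitted iff $1\notin X$. Dually, $\vee$ is admitted iff $0\notin X$, and then $x_i\vee x_j=1$ for $i\neq j$. The two are never admitted together, because the classically valid argument
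\[
p\vee q,\ p\vee r,\ q\vee r\ \vdash\ p\wedge q,\ p\wedge r,\ q\wedge r
\]
would fail at $(x_1,x_2,x_3)$. This realizes the twelve downsets that omit $[\wedge,\vee]$.

\emph{Conjunction and disjunction in $\mathbf{B}(n)$.} Take $M=\{1,\dots,n+1\}$, $\varphi(0)=\emptyset$, $\varphi(1)=M$ and $\varphi(x_i)=\{1,\dots,i\}$. All members are covered and the image is a chain, so $[\wedge,\vee]$ is admitted. For $n=3,4$, the clone $[\to]$ is not admitted, since $\oplus$ is not. If it were admitted for $n=6$, then $\V$ would be an eight-element Boolean algebra. Its bottom element never has status $1$, so it is $0$. Likewise its top element is $1$. Any two of its three atoms would satisfy $x,y\tr0$, and so would be matched, which is impossible. This realizes the last three downsets.

\emph{Eight values are needed.} Suppose that a reflexive relation with at most seven values admits $\oplus$. Take $J$ and $\varphi$ from Lemma~\ref{lem:split}. Then $\varphi(\V)$ is a vector space over the two-element field that contains the all-ones vector and has at most four elements. So it has the form $\{\emptyset,J,U,J\setminus U\}$, and it is closed under $\to$. By the same lemma, the relation admits $\to$. Thus the repertoire of $\mathbf{B}(6)$ cannot be realized with fewer than eight values.
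\end{proof}

In particular, the six-valued relation $\mathbf{B}(4)$ admits a G-negation, and it admits a G-conjunction together with a G-disjunction, but it admits no G-conditional. With constants this cannot happen, because Corollary~\ref{cor:constants} tests one rule at a time. Without them, each new connective creates new instances of the rules for the others.

\subsection{With constants}

The finiteness in Theorem~\ref{th:nineteen} depends on the absence of constants.

\begin{fact}
For admission with constants, finite-valued relations have infinitely many repertoires. So no finite number of truth values suffices to realize them all.
\end{fact}

\begin{proof}
For $d\geq2$, take as truth values the vector $(0,\dots,0)$ and all vectors in $\{1,\nn\}^d$ except $(\nn,\dots,\nn)$. Take $d$ members, with $h_k$ the $k$th coordinate. This representation is irredundant. For $r\geq 2$, let $R_r$ be the $r$-ary rule with $\mathcal{B}^c=\emptyset$ and with $\mathcal{B}^p$ consisting of the pairs whose union has two elements. Its function gives $1$ if at least two arguments differ from $\nn$, and $\nn$ otherwise. Apply it coordinatewise. If $r>d$, the result is always a truth value, by the pigeonhole principle. If $r\leq d$, then $r$ distinct vectors with a single $1$ yield $(\nn,\dots,\nn)$. By Corollary~\ref{cor:constants}, $R_r$ is admitted with constants iff $r>d$.
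\end{proof}

\section{The complexity of finding connectives}\label{sec:compl}

Fix a finite set $\R$ of rules. The \emph{admission problem} for $\R$ takes as input a finite set $\V$ and a list of members, and asks whether the relation admits $\R$. With constants, this problem is always decidable in polynomial time: delete redundant members and apply Corollary~\ref{cor:constants}.

\begin{theorem}\label{th:dichotomy}
Suppose that every rule in $\R$ restricts to a Boolean function, and that one of these functions is neither a constant nor a projection. Then the admission problem for $\R$ is NP-complete. For every other finite $\R$, it is decidable in polynomial time. In particular, it is NP-complete to decide whether a relation admits a G-conditional.
\end{theorem}

The proof needs two reductions. We use the NP-completeness of satisfiability for sets of clauses with at most three literals (\citealp{Cook,Karp}). Clauses are assumed non-empty. In both reductions, Lemma~\ref{lem:bare} lets us use any classically valid finite argument.

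\subsection{Negations}

\begin{lemma}\label{lem:neg}
From a set of clauses one can construct in polynomial time a reflexive relation that admits all Boolean functions if the set is satisfiable, and admits no G-negation otherwise.
\end{lemma}

\begin{proof}
Let there be $n\geq1$ variables, and add the clause $u\vee\neg u$ for each variable $u$. Put $r=\lceil\log_2 2n\rceil$ and $M=\{1,\dots,2r+1\}$, so that $|\Pow(M)|\leq32n^2$. Since $\binom{2r}{r}\geq2^r\geq2n$, we can give the literals $\ell$ distinct sets $E_\ell\subseteq M$, all of size $r+1$ and all containing the element $1$.

There are three kinds of truth values. Each value $x$ has a list $L(x)$ of subsets of $M$.
\begin{itemize}
\item Each subset $X$ of $M$ other than the $E_\ell$ is a \emph{fixed} value, with $L(X)=\{X\}$. The values $0$ and $1$ are $\emptyset$ and $M$.
\item Each variable $u$ is a value, with $L(u)=\{E_u,E_{\neg u}\}$.
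\item Each clause $c$ is a value, distinct from the preceding ones, with $L(c)=\{E_\ell:\ell\text{ occurs in }c\}$.
\end{itemize}
A \emph{placement} of two distinct values $x,y$ is a pair $(X,Y)\in L(x)\times L(y)$, where we require $X\neq Y$ if one of the two values is a variable and the other a clause. Placements always exist. For $\alpha,\beta\in\{0,1\}$, we make $\langle x{:}\alpha,y{:}\beta\rangle$ a member iff for every placement $(X,Y)$ of $x,y$ there is $i\in M$ with $(X_i,Y_i)=(\alpha,\beta)$. This never gives $\emptyset$ or $M$ a wrong status. There are no other members.

Suppose that an assignment satisfies the clauses. Let $\varphi$ send each fixed value to itself, each variable to the set of its false literal, and each clause to the set of one of its true literals. Because of the clauses $u\vee\neg u$, the map $\varphi$ is onto $\Pow(M)$. For distinct $x,y$, the pair $(\varphi(x),\varphi(y))$ is a placement, so every member is covered. By Corollary~\ref{cor:cover}, all Boolean functions are admitted.

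Conversely, suppose that there is a G-negation, with truth-function $N$. No value is neutral, since $\langle x{:}1,M{:}1\rangle$ is a member for each indeterminate $x$. For all $x$ we have $x,Nx\tr\emptyset$ and $\emptyset\tr x,Nx$. Hence $Nx\neq x$, and neither $\langle x{:}1,Nx{:}1\rangle$ nor $\langle x{:}0,Nx{:}0\rangle$ is a member. So $x$ and $Nx$ have placements $(X,Y)$ and $(X',Y')$ with
\begin{equation}\label{eq:place}
X\cap Y=\emptyset,\qquad X'\cup Y'=M .
\end{equation}
Let $x$ be a variable or a clause. Since the $E_\ell$ share an element, $Nx$ is fixed. By \eqref{eq:place}, $X\subseteq M\setminus Nx\subseteq X'$. As $X$ and $X'$ have the same size, $Nx=M\setminus E_{\lambda(x)}$ for a literal $\lambda(x)$ with $E_{\lambda(x)}\in L(x)$. The value $NNx$ is not fixed: otherwise \eqref{eq:place}, applied to $Nx$, would make it equal to $E_{\lambda(x)}$.

We claim that $\lambda(u)\neq\lambda(c)$ for every variable $u$ and clause $c$. If not, put $z=NNu=NNc$. Double negation elimination gives $z\tr u$ and $z\tr c$. But distinct sets $E_\ell$ are incomparable. So if $z$ is a clause, $\langle z{:}1,u{:}0\rangle$ is a member, and if $z$ is a variable, $\langle z{:}1,c{:}0\rangle$ is a member. Either way we have a contradiction. Consequently, the assignment that makes each $\lambda(u)$ false makes each $\lambda(c)$ true, and it satisfies the clauses.
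\end{proof}

\subsection{Conjunctions and disjunctions}

\begin{lemma}\label{lem:conj}
From a set of clauses with at most three literals one can construct in polynomial time a reflexive relation that admits all Boolean functions if the set is satisfiable, and admits no G-conjunction otherwise. The same holds for G-disjunction.
\end{lemma}

\begin{proof}
For each variable $u$, replace $\neg u$ everywhere by a new variable $u'$, and then add the clause $\neg u\vee\neg u'$. This does not affect satisfiability. After repeating literals if necessary, each clause has either three positive literals, whose places we number $1,2,3$, or two negative literals, whose places we number $4,5$. Let $I(c)$ be the set of places of the clause $c$. A \emph{clash} is a tuple $e=(c,i,d,j)$ such that the positive clause $c$ has a variable in place $i$ and the negative clause $d$ has its negation in place $j$. The clauses are satisfiable iff one can choose places $s(c)\in I(c)$ so that no clash $(c,i,d,j)$ has $s(c)=i$ and $s(d)=j$.

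Put $M=\{1,\dots,6\}$ and $\tau=\{1,\dots,5\}$. The truth values are the subsets of $M$ and the clashes, and the values $0$ and $1$ are $\emptyset$ and $M$. There are three kinds of members. In each, the indeterminates not mentioned have status $\nn$.
\begin{enumerate}
\item For $i\in M$, a member in which a set $X\subseteq M$ has status $1$ if $i\in X$, and status $0$ otherwise. For $i=6$, all clashes have status $1$ as well.
\item For each clause $c$, a member in which $I(c)$, $\tau$ and the clashes involving $c$ have status $1$.
\item For each clash $e=(c,i,d,j)$, the member $\langle\{i,j\}{:}1,\ e{:}0\rangle$.
\end{enumerate}

Given a suitable choice $s$, let $\varphi$ be the identity on $\Pow(M)$, and put $\varphi(c,i,d,j)=\{s(c),s(d),6\}$. A member of the first kind is covered by its index $i$, and one of the second kind by $s(c)$. A member of the third kind is covered by any element of $\{i,j\}\setminus\varphi(e)$, and this set is non-empty. By Corollary~\ref{cor:cover}, all Boolean functions are admitted.

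Conversely, suppose that there is a G-conjunction. For any value $x$ and any $X\subseteq\tau$ we have $x\wedge X\tr X$. The member of the first kind with $i=6$ then shows that $x\wedge X$ is a subset of $\tau$. The other members of the first kind show that $\wedge$ is intersection on $\Pow(\tau)$. For each clash $e$, put $X_e=e\wedge\tau\subseteq\tau$.

Let $e_1,\dots,e_t$ be the clashes that involve a clause $c$. By classical validity,
\[
I(c),\tau,e_1,\dots,e_t\ \tr\ I(c)\wedge X_{e_1}\wedge\dots\wedge X_{e_t}.
\]
By the member of the second kind, the conclusion is not the value $\emptyset$. So we can choose $s(c)$ in $I(c)\cap X_{e_1}\cap\dots\cap X_{e_t}$. Suppose that a clash $e=(c,i,d,j)$ had $s(c)=i$ and $s(d)=j$. Then $\{i,j\}\subseteq X_e$, so $\{i,j\}=\{i,j\}\wedge(e\wedge\tau)$. It follows that $\{i,j\}\tr e$, against the member of the third kind. So the clauses are satisfiable.

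For disjunction, exchange the roles of the values $0$ and $1$, and exchange the statuses $0$ and $1$ in every member. This reverses the relation, and it replaces each admitted Boolean function by its dual.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Reflexivity and the existence of a neutral value can be tested in polynomial time. So Theorem~\ref{th:nonclassical} decides all non-reflexive inputs in polynomial time. It also decides all reflexive inputs, unless every rule restricts to a Boolean function. In that remaining case, put $F=\{f_R:R\in\R\}$. If $[F]=[\emptyset]$, every reflexive relation admits $F$, by Corollary~\ref{cor:clone}. Otherwise $[F]$ contains $\neg$, $\wedge$ or $\vee$, and the problem is NP-hard by Corollary~\ref{cor:clone} and Lemmas~\ref{lem:neg} and~\ref{lem:conj}. It is in NP by Theorem~\ref{th:classical}: guess a refinement and check \eqref{eq:support}.
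\end{proof}

The problem stays in NP if the input also prescribes the tables of finitely many other connectives that the language must contain. One guesses the new tables, together with the indices $j$ and the relations $S$ of Theorem~\ref{th:anylanguage}, and checks conditions (1)--(3).

\section{Conclusions and open issues}

The assumption that all truth values have names is harmless for intersections of pure relations, but in general it changes the answer. With it, a connective must follow its rule exactly in every member of an irredundant representation. Without it, some members may leave the result undetermined. For the conditional, the notion of a skeleton describes exactly how much freedom this gives. The resulting classification has only 19 classes, but locating a given relation in it is NP-hard. Three issues remain.

\begin{itemize}
\item For a prescribed language between the bare one and the constant expressive one, Theorem~\ref{th:anylanguage} characterizes the correct tables, and so decides existence. It does not give a condition as explicit as S1 and S2. Is there such a condition when the language names a given subset of the truth values?
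\item For infinite intersections, Theorems~\ref{th:nonclassical} and~\ref{th:classical} apply, but the proof of Lemma~\ref{lem:split} uses the finiteness of $K$. What should replace skeletons there?
\item Our arguments rely on multiple conclusions and on both halves of each rule. They do not settle which relations admit a connective that is only required to satisfy the single-conclusion deduction theorem.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Belnap(1977)]{Belnap}
Belnap, N. (1977). A useful four-valued logic. In J.~M. Dunn and G.~Epstein (eds.), \emph{Modern Uses of Multiple-Valued Logic}. Reidel.

\bibitem[Blasio et~al.(2017)]{BMW}
Blasio, C., Marcos, J., and Wansing, H. (2017). An inferentially many-valued two-dimensional notion of entailment. \emph{Bulletin of the Section of Logic}, 46(3/4):233--262.

\bibitem[Chemla and Egr\'e(2018)]{CE}
Chemla, E. and Egr\'e, P. (2018). From many-valued consequence to many-valued connectives. arXiv:1809.01066. Published in \emph{Synthese}, 198 (2021).

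\bibitem[Chemla and Egr\'e(2019)]{CEsuszko}
Chemla, E. and Egr\'e, P. (2019). Suszko's problem: mixed consequence and compositionality. \emph{The Review of Symbolic Logic}, 12(4). arXiv:1707.08017.

\bibitem[Cobreros et~al.(2012)]{CERvR}
Cobreros, P., Egr\'e, P., Ripley, D., and van Rooij, R. (2012). Tolerant, classical, strict. \emph{Journal of Philosophical Logic}, 41(2):347--385.

\bibitem[Cook(1971)]{Cook}
Cook, S.~A. (1971). The complexity of theorem-proving procedures. In \emph{Proceedings of the Third Annual ACM Symposium on Theory of Computing}, 151--158.

\bibitem[Da~R\'e et~al.(2024)]{DSCE}
Da~R\'e, B., Szmuc, D., Chemla, E., and \'Egr\'e, P. (2024). On three-valued presentations of classical logic. \emph{The Review of Symbolic Logic}, 17. arXiv:2312.16035.

\bibitem[French and Ripley(2019)]{FR}
French, R. and Ripley, D. (2019). Valuations: bi, tri, and tetra. \emph{Studia Logica}, 107.

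\bibitem[Girard(1987)]{Girard}
Girard, J.-Y. (1987). \emph{Proof Theory and Logical Complexity}. Bibliopolis.

\bibitem[Karp(1972)]{Karp}
Karp, R.~M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.

\bibitem[Post(1941)]{Post}
Post, E.~L. (1941). \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Annals of Mathematics Studies 5. Princeton University Press.

\bibitem[Scott(1974)]{Scott}
Scott, D. (1974). Completeness and axiomatizability in many-valued logic. In \emph{Proceedings of the Tarski Symposium}, 411--435. American Mathematical Society.

\bibitem[Szmuc and Ferguson(2021)]{SF}
Szmuc, D. and Ferguson, T.~M. (2021). Meaningless divisions. \emph{Notre Dame Journal of Formal Logic}, 62(3).

\end{thebibliography}

\end{document}
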